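# Kernels determine locally nilpotent derivations of free algebras: a short proof in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drensky and Makar-Limanov proved that, in characteristic zero, a locally nilpotent derivation of $K\langle x,y\rangle$ is determined up to a scalar by its kernel. Their proof rests on Rentschler's theorem and on the tameness theorems in two variables. We give a one-page proof that uses only the Leibniz rule, leading words and linear algebra. It works in every rank $\ge 2$, and only one of the two derivations has to be locally nilpotent. An independent supplement gives a short proof of their second result, which describes free generators of the kernel in rank two.

## 1. Introduction

Throughout, $K$ is a field of characteristic $0$, algebras are associative and unital, and derivations are $K$-linear. A derivation $D$ is *locally nilpotent* if every element is killed by some power of $D$.

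### Previous work

The main result of Drensky and Makar-Limanov is the following.

**Theorem A** ([DM, Theorem 3.3]). *Two nonzero locally nilpotent derivations $D,E$ of $K\langle x,y\rangle$ have the same kernel if and only if $E=\lambda D$ for some nonzero $\lambda\in K$.*

They first show that, in suitable free generators, $D$ has the normal form $Dx=0$, $Dy=f(x)$. A brief computation then finishes the proof. The difficulty lies in the normal form, which they deduce from four results:

1. Rentschler's classification of the locally nilpotent derivations of $K[x,y]$ [R];
2. the Jung–van der Kulk theorem that automorphisms of $K[x,y]$ are tame [J, K];
3. the Czerniakiewicz–Makar-Limanov theorem that automorphisms of $K\langle x,y\rangle$ are tame [Cz, ML];
4. the amalgamated product structure of these automorphism groups.

The normal form is also obtained in [ANK] and [CS]; see [BLM, §4] for a recent account. I know of no earlier proof of Theorem A that avoids it, and of no version in higher rank. The route above is specific to rank two, since $K\langle x,y,z\rangle$ has wild automorphisms [U].

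### What is new

**Theorem 1.** *Let $R$ be a free associative $K$-algebra on at least two generators, and let $D\neq0$ be a locally nilpotent derivation of $R$. If $E$ is any derivation of $R$ with $\ker D\subseteq\ker E$, then $E=\lambda D$ for some $\lambda\in K$.*

Theorem A follows at once: $\lambda\ne0$ because $E\ne0$, and the converse implication is trivial. Theorem 1 is stronger in three ways. The rank is arbitrary, $E$ need not be locally nilpotent, and an inclusion of kernels suffices.

The whole proof is in Section 2. It uses none of the results 1–4, no normal form, no automorphisms and no cited theorem. The main point is that we do not need to know what $D$ looks like. We only need its kernel to be large, and a dimension count shows this.

Two ingredients are borrowed. The elements $saf-fas$ in Step 2 come from the operator $\boxdot$ of [DM], which is defined there for the normal form. Step 3 is a denominator-free version of the local slice argument of commutative algebra (see [F, Chapter 1]).

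## 2. Proof of Theorem 1

Totally order the free generators, and order words first by length and then lexicographically. For $0\ne r\in R$, the *leading word* $\bar r$ is the largest word occurring in $r$. The leading word of a product is the product of the leading words, so $R$ has no zero divisors. By Gaussian elimination, every finite-dimensional subspace of $R$ has a basis with distinct leading words.

Put $A=\ker D$. Since $D$ is nonzero and locally nilpotent, there is $s\in R$ with
$$f:=Ds\neq0,\qquad Df=0 .$$
Subtracting a scalar multiple of $D$ from $E$ preserves the hypothesis $E(A)=0$. So we may assume that the word $\bar f$ does not occur in $g:=Es$. We shall prove that $E=0$.

**Step 1. Some two nonzero elements of $A$ have distinct leading words of the same length.**

Let $x,y$ be two of the free generators. Choose $c\geq1$ such that $D^cx=D^cy=0$ and all the elements $D^ix$, $D^iy$ $(i\ge0)$ have degree at most $c$. Let $V_n$ be the span of all products of $n$ of these elements.

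The space $V_n$ is finite-dimensional and $D$-stable. It contains the $2^n$ words of length $n$ in $x,y$, and its elements have degree at most $cn$. Moreover $D^{cn}V_n=0$, because in each term of the Leibniz expansion some factor is differentiated at least $c$ times. Each application of $D$ lowers the dimension of a subspace of $V_n$ by at most $\dim(A\cap V_n)$. Hence
$$2^n\le \dim V_n\le cn\cdot\dim(A\cap V_n).$$
If $A$ had at most one leading word of each length, then $\dim (A\cap V_n)\le cn+1$. This would give $2^n\le cn(cn+1)$ for all $n\ge1$, which is false.

**Step 2. $Es=0$.**

For $a\in A$ we have $D(saf-fas)=faf-faf=0$. So $E$ kills $saf-fas$. It also kills $a$ and $f$, and therefore
$$gaf=fag\qquad\text{for all } a\in A .$$
Suppose that $g\neq0$. Then
$$\bar g\,\bar a\,\bar f=\bar f\,\bar a\,\bar g\qquad\text{for all } 0\neq a\in A. \tag{1}$$
The words $\bar f$ and $\bar g$ are distinct, and by (1) with $a=1$ they are prefixes of the same word. So they are, in some order, $v$ and $vu$ with $u$ nonempty.

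Cancelling $v$ on the left of (1) gives $u\bar a v=\bar a vu$. Thus $\bar a$ is a prefix of $u\bar a$, hence of $u^2\bar a$, and so on. So $\bar a$ is a prefix of the infinite word $uuu\cdots$. As $u$ does not depend on $a$, the word $\bar a$ is determined by its length. This contradicts Step 1.

**Step 3. $E=0$.**

We show by induction on $n\ge1$ that $E$ kills $\ker D^n$. The case $n=1$ is the hypothesis. Assume the claim for $n$, and let $D^{n+1}r=0$. Since $Ds=f$ and $Df=0$, the Leibniz rule gives
$$D^n\big(n\,rf-(Dr)s\big)=n(D^nr)f-n(D^nr)f=0 .$$
By induction, $E$ kills both $n\,rf-(Dr)s$ and $Dr$. It also kills $f$ and $s$. Hence $n(Er)f=0$, and so $Er=0$.

Since $R=\bigcup_n\ker D^n$, we conclude that $E=0$. This proves Theorem 1, and with it Theorem A. $\qquad\blacksquare$

**Remark.** None of the hypotheses of Theorem 1 can be dropped.

- In rank one, take $D=d/dx$ and $E=x\,d/dx$.
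- Without local nilpotence, take the derivation $D$ sending each free generator to itself. Its kernel is $K$, which every derivation kills.
- In characteristic $p$, take $Dx=1$, $Dy=x^{p-1}$ on $K\langle x,y\rangle$. Then $E=D^p$ is a derivation that kills $\ker D$, but $Ex=0$ and $Ey=-1$.

## 3. Supplement: free generators of the kernel in rank two

This section is not needed for Theorem A or Theorem 1. It reproves the second result of [DM]: the kernel of a locally nilpotent derivation of $K\langle x,y\rangle$ is a free algebra with explicit generators.

The generators are written in terms of the normal form, so we derive that first. For this we use two published facts.

- **Rentschler's theorem** ([R]; see also [F, Chapter 4]). Every locally nilpotent derivation of $K[x,y]$ is conjugate to some $f(x)\,\partial/\partial y$ by a product of affine and triangular automorphisms.
- **The defect theorem for two words** [L, §1.2]. Two nonempty words that are not powers of a common word freely generate a free monoid.

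**Lemma 2** ([DM, Proposition 3.2]). *In suitable free generators, a locally nilpotent derivation $D$ of $K\langle x,y\rangle$ satisfies $Dx=0$ and $Dy\in K[x]$.*

*Proof.* We pass to a top homogeneous component, as [MTU] do for free Poisson algebras. Affine and triangular automorphisms lift to $K\langle x,y\rangle$, so by Rentschler's theorem we may assume that $Dx$ lies in the commutator ideal.

Write $D=\sum D_{ij}$, where the derivation $D_{ij}$ shifts the bidegree in $(x,y)$ by $(i,j)$, with $i,j\ge-1$. No word $y^j$ occurs in $Dx$, so every nonzero component has $i\geq0$. If all of them have $j=-1$, we are done.

Otherwise let $\delta=D_{ij}$ be the nonzero component with $(j,i)$ lexicographically largest. Then $i,j\ge0$. It is locally nilpotent, because $\delta^nr$ is a bihomogeneous component of $D^nr$ whenever $r$ is bihomogeneous.

Take $p,q\geq 0$ maximal such that $u=\delta^px/p!$ and $v=\delta^qy/q!$ are nonzero. Their bidegrees $(1+pi,\,pj)$ and $(qi,\,1+qj)$ have determinant $1+pi+qj\ne0$. So $\bar u,\bar v$ are not powers of a common word. By the defect theorem, $r(u,v)\neq0$ for every nonzero $r\in K\langle x,y\rangle$.

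Give $x,y$ the weights $p,q$. If $r\ne0$ has top-weight part $r_N$, of weight $N$, the Leibniz rule gives
$$\delta^Nr=N!\,r_N(u,v)\neq0.$$
Every word of $\delta x$ contains $x$, and so has weight at least $p$. Since $\delta^p(\delta x)=0$, this forces $\delta x=0$. Likewise $\delta y=0$, contradicting $\delta\neq0$. $\qquad\blacksquare$

After scaling, a nonzero $D$ therefore satisfies $Dx=0$ and $Dy=f$, where $f\in K[x]$ is monic of some degree $m$. Put
$$t=yx-xy,\qquad \{w\}=ywf-fwy .$$
For $m\ge1$, define an alphabet $Z$ recursively:

- $x$ and $t$ are letters of $Z$;
- $\{w\}$ is a letter of $Z$ whenever $w$ is a nonempty $Z$-word that neither begins nor ends with the letter $x$ and has no $m$ consecutive letters $x$.

Here $t$ and each $\{w\}$ count as single letters. The displayed formulas evaluate $Z$-words in $K\langle x,y\rangle$.

**Theorem 3** ([DM, §4]). *If $m\ge1$, then $\ker D$ is freely generated by $Z$. If $m=0$, it is freely generated by the elements $(\operatorname{ad}y)^ix$, $i\ge0$.*

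*Proof.* Let $B$ be the subalgebra generated by the stated elements. The Leibniz rule gives $B\subseteq\ker D$.

Suppose first that $m=0$. The generators have leading words $y^ix$, none of which is a prefix of another, so they generate $B$ freely. Since $[y,B]\subseteq B$, we have $K\langle x,y\rangle=\sum_k By^k$. For $b_k\in B$ we have $D^h(\sum_{k\le h}b_ky^k)=h!\,b_h$. Hence $\ker D=B$.

Now let $m\geq1$, and order the generators by $y>x$.

*(a) $Z$ generates $B$ freely.* The leading words of $x$, $t$ and $\{w\}$ are $x$, $yx$ and $y\bar wx^m$, and the last of these begins with $yy$. We claim that if $z,z'\in Z$ and one of $\bar z,\bar z'$ is a prefix of the other, then $z$ and $z'$ are the same letter.

Induct on the total length of $\bar z$ and $\bar z'$. Only the case $z=\{w\}$, $z'=\{w'\}$ needs an argument. Cancel the initial $y$ and apply the induction hypothesis letter by letter. This shows that one of the $Z$-words $wx^m$, $w'x^m$ is a prefix of the other. In each of them $x^m$ occurs only at the end, so $w=w'$.

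By the claim, distinct $Z$-words have distinct leading words. They are therefore linearly independent.

*(b) A spanning set.* Call a $Z$-word *reduced* if it does not begin with $x$ and has no $m$ consecutive letters $x$. The empty word is reduced. A *standard product of level $h$* is an expression
$$a_0\,y\,a_1\,y\cdots y\,a_h ,$$
where $a_0$ is any $Z$-word and $a_1,\dots,a_h$ are reduced. Let $S_h$ be the span of the standard products of level at most $h$. Then $S_0=B$ and $S_hy\subseteq S_{h+1}$.

We show by induction that $S_hB\subseteq S_h$, the case $h=0$ being clear. It suffices to consider $Pyaz$, where $P$ is standard of level $h-1$, $a$ is reduced and $z\in Z$. If $az$ is reduced, this product is standard. Otherwise $z=x$, and either $a$ is empty or $a=wx^{m-1}$ with $\{w\}\in Z$. In these two cases,
$$Pyx=Pt+(Px)y,\qquad Pywx^m=P\{w\}+(Pfw)y+Pyw(x^m-f).$$
The right-hand sides lie in $S_h$, by the induction hypothesis and because $\deg(x^m-f)<m$.

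Thus $\bigcup_hS_h$ contains $1$ and is closed under right multiplication by $x$ and $y$. So it is all of $K\langle x,y\rangle$.

*(c) $\ker D=B$.* Let $r\in S_h\setminus S_{h-1}$ with $h\ge1$. The operator $D^h$ kills $S_{h-1}$, and
$$D^h(a_0ya_1\cdots ya_h)=h!\;a_0fa_1\cdots fa_h .$$
The right-hand side has the same leading word as the $Z$-word $a_0x^ma_1\cdots x^ma_h$. This $Z$-word determines $a_0,\dots,a_h$: the word $a_h$ is what follows the last occurrence of $x^m$, and one continues leftwards.

By (a), the images under $D^h$ of the standard products of level $h$ have distinct leading words, so they are linearly independent. Hence $D^hr\ne0$, and $r\notin\ker D$. Therefore $\ker D=S_0=B$. $\qquad\blacksquare$

This argument treats every $f$ directly. It avoids both the operator commutation identities in [DM, Theorem 4.2] and the freeness theorem of de W. Jooste used in [DM, Theorem 4.4].
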